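\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\BV}{BV}
\newcommand{\e}{\mathbf e}
\newcommand{\T}{\mathrm T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tod}{\stackrel{d}{\to}}
\newcommand{\topr}{\stackrel{p}{\to}}

\title{The free energy of the Sherrington--Kirkpatrick model with Curie--Weiss interaction: fluctuations up to and at the triple point}
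\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Sherrington--Kirkpatrick model with Ising spins, disorder strength $\beta$ and Curie--Weiss coupling $\gamma$. Banerjee proved a central limit theorem for its free energy in the open paramagnetic square $\beta,\gamma<1$. We determine the fluctuations on the whole closed square and in the critical window around the triple point $\beta=\gamma=1$. On the approach to the triple point, the Curie--Weiss term contributes an explicit random quartic integral. This proves a conjecture of Dey and Kang, in a larger range than conjectured. In the critical window the limit is a Gaussian plus an independent multiple of a Bloemendal--Vir\'ag variable, which was known only for spherical spins. The proofs rest on an approximation of the Ising partition function by a corrected spherical integral, obtained by averaging over the rotations that preserve the magnetization.
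\end{abstract}

\section{Introduction}

\subsection{The model description}

Let $W$ be an $n\times n$ GOE matrix, that is, a symmetric matrix with independent entries $W_{ij}\sim N(0,(1+\delta_{ij})/n)$ for $i\le j$. We scale configurations to unit length, so Ising configurations are the points of $\{\pm n^{-1/2}\}^n$. Put $\e=n^{-1/2}(1,\dots,1)^\T$, and let $m=m(\sigma)=\ip\sigma\e$ be the magnetization. For $\beta,\gamma\ge0$, the Sherrington--Kirkpatrick (SK) Hamiltonian with Curie--Weiss interaction is
\begin{equation}\label{ham}
H_n(\sigma)=\frac{n\beta}2\ip\sigma{W\sigma}+\frac{n\gamma}2m(\sigma)^2=\frac n2\ip\sigma{B_\gamma\sigma},\qquad B_\gamma=\beta W+\gamma\e\e^\T .
\end{equation}
Chen \cite{Chen} found the limiting free energy. The paramagnetic regime is the square $\beta,\gamma<1$. It borders the spin glass regime along $\beta=1$ and the ferromagnetic regime along $\gamma=1$. The three regimes meet at the triple point $(1,1)$.

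Our starting point is the theorem of Banerjee \cite{Ban}: for fixed $\beta,\gamma<1$, the log partition function has Gaussian fluctuations of order one. His parameters $(\beta,J)$ are our $(\beta/2,\gamma/\beta)$. He also treats the diagonal differently. For Ising spins this only adds to $H_n$ a term of order one that depends neither on $\sigma$ nor on the off-diagonal entries. We extend his limit theorem to parameter sequences in the closed square, and to sequences that leave the square near the triple point.

For spherical spins such results are known. Baik and Lee \cite{BL16,BL17} treated the three regimes, and Baik, Lee and Wu \cite{BLW} treated the line $\gamma=1$. The line $\beta=1$ was studied by Landon \cite{Lan} and by Johnstone, Klochkov, Onatski and Pavlyshyn \cite{JKOP}. The latter paper includes the triple point.

For Ising spins and $\gamma=0$, the central limit theorem for fixed $\beta<1$ is due to Aizenman, Lebowitz and Ruelle \cite{ALR}. Dey and Kang \cite{DK1} extended it to $1-\beta\ge cn^{-1/3}$. Du and Huang \cite{DH} settled the case $\beta=1$ by proving that the ratio of the Ising and spherical partition functions tends to one. Cheng, Liu, Shao and Xu \cite{CLSX} carried this comparison to the window $\beta=1+bn^{-1/3}\sqrt{\log n}$ and on to $\beta-1=o(n^{-1/4})$.

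The closest work with $\gamma>0$ is a second paper of Dey and Kang \cite{DK2}. Besides the ferromagnetic regime, it covers the window $\gamma=1+O(n^{-1/2})$ for \emph{fixed} $\beta<1$. It also shows that a \emph{fixed} $\gamma<1$ changes the log partition function by a term bounded in probability. Neither result allows both parameters to become critical. In their remark on the triple point, Dey and Kang conjecture a limit law for
\[
\gamma=1+w\big(n(1-\beta^2)\big)^{-1/2},\qquad n^{-1/3+\delta}\ll1-\beta^2\ll1,
\]
where $\delta>0$. They leave the critical window itself open, and suggest that it will need a comparison with the sphere together with \cite{JKOP}. We prove their conjecture with $\delta=0$, and we prove such a comparison.

\subsection{Preliminary definitions}

The parameters $\beta=\beta_n\ge0$ and $\gamma=\gamma_n\ge0$ may depend on $n$. We write ``w.h.p.'' for ``with probability tending to one''. The notation $O_P,o_P$ refers to bounds in probability, and $a_n\ll b_n$ means $a_n/b_n\to0$. Constants $c,C>0$ may change from line to line.

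\begin{definition}[Partition functions]
Let $\Psi_n$ and $\nu_n$ be the uniform probability measures on $\{\pm n^{-1/2}\}^n$ and on the unit sphere of $\mathbb R^n$. Write $f_\gamma=e^{H_n}$ and $D(m)=m^4/6+2m^6/15$. The Ising, spherical and corrected spherical partition functions are
\[
Z_n(\beta,\gamma)=\int f_\gamma\,d\Psi_n,\qquad S_n(\beta,\gamma)=\int f_\gamma\,d\nu_n,\qquad \tilde S_n(\beta,\gamma)=\int f_\gamma\, e^{nD(m)}\,d\nu_n .
\]
The free energy is $n^{-1}\log Z_n(\beta,\gamma)$.
\end{definition}

\begin{definition}[Scales and limits]
Set
\[
\eps=\max\{1-\beta^2,\,n^{-1/3}\},\qquad \eta=(n\eps)^{-1/2},\qquad
F(\beta)=\begin{cases}\beta^2/4,&\beta\le1,\\ \beta-\frac12\log\beta-\frac34,&\beta\ge1.\end{cases}
\]
For $w\in\mathbb R$, let $\mu_1$ be the largest eigenvalue of $W+(1-wn^{-1/3})\e\e^\T$. Bloemendal and Vir\'ag \cite{BV} proved that $n^{2/3}(\mu_1-2)$ converges in distribution. We write $\BV(w)$ for a variable with the limiting law.
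\end{definition}

\section{Main result}

\begin{theorem}\label{main}
\begin{enumerate}
\item (Approach to the triple point) Suppose that $\beta\to\beta_\infty\in[0,1]$, $n^{1/3}(1-\beta^2)\to\infty$ and $\gamma\le1+O(\eta)$. Then
\begin{equation}\label{quartic}
\frac{Z_n(\beta,\gamma)}{Z_n(\beta,0)}=\frac{1+o_P(1)}{\sqrt{2\pi\eta}}\int_{\mathbb R}\exp\Big\{\Big(\frac{\gamma-1}\eta+\xi_n\Big)\frac{x^2}2-\frac{1+2\beta^2}{12}\,x^4\Big\}dx .
\end{equation}
Here $\xi_n$ does not depend on $\gamma$, and its conditional law given the eigenvalues of $W$ converges in probability to $N(0,2\beta_\infty^2)$. Also $Z_n(\beta,0)/S_n(\beta,0)\topr1$, so $\xi_n$ is asymptotically independent of $\log Z_n(\beta,0)$.

\item (Asymptotic normality) Suppose that $\beta\le1+O(n^{-1/3})$ and $\gamma\le1+O(\eta)$. This includes every sequence in $[0,1]^2$. Then
\begin{equation}\label{shift}
\log Z_n(\beta,\gamma)=\log Z_n(\beta,0)-\tfrac12\log\max\{1-\gamma,\eta\}+O_P(1).
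\end{equation}
If in addition $\beta\to1$, and $c_n$ is a median of $\log Z_n(\beta,0)$, then
\begin{equation}\label{clt}
\frac{\log Z_n(\beta,\gamma)-c_n+\frac12\log\max\{1-\gamma,\eta\}}{\sqrt{\frac12\log(1/\eps)}}\tod N(0,1).
\end{equation}
One may replace $c_n$ by $\E\log Z_n(\beta,0)$ if $n\eps^3\to\infty$, and by $n\beta^2/4-\frac1{12}\log n$ if $n\eps^3=O(1)$.

\item (The triple point) Fix $w\in\mathbb R$ and put
\[
\beta=1+b\,n^{-1/3}\sqrt{\log n},\qquad \gamma=\beta(1-wn^{-1/3}),\qquad X_n=\log Z_n(\beta,\gamma)-nF(\beta)-\tfrac1{12}\log n .
\]
If $b\in\mathbb R$ is fixed, then
\begin{equation}\label{triple}
\frac{X_n}{\sqrt{\frac16\log n}}\tod N(0,1)+\sqrt{\tfrac32}\,\max\{b,0\}\,\BV(w),
\end{equation}
with independent summands. If $b=b_n\to\infty$ and $\beta-1=o(n^{-1/4})$, then
\begin{equation}\label{pureBV}
\frac{2X_n}{n^{1/3}(\beta-1)}\tod\BV(w).
\end{equation}
\end{enumerate}
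\end{theorem}

\begin{remark}
For fixed $\beta,\gamma<1$, the right side of \eqref{quartic} tends to $(1-\gamma)^{-1/2}$. Together with \cite{ALR}, this gives the central limit theorem of \cite{Ban}. Fixed $\beta<1$ and $\gamma=1+\theta n^{-1/2}$ give the critical line law of \cite{DK2}. If $\beta\to1$, $n\eps^3\to\infty$ and $\gamma=1+w\eta$, the substitution $x=2^{1/4}u$ gives
\[
\log\frac{Z_n(\beta,\gamma)}{Z_n(\beta,0)}-\frac14\log(2n\eps)+\frac12\log(2\pi)\tod\log\int_{\mathbb R}\exp\Big\{\Big(\zeta+\frac w{\sqrt2}\Big)u^2-\frac{u^4}2\Big\}du ,
\]
where $\zeta\sim N(0,1)$. This is the limit conjectured in \cite{DK2}.
\end{remark}

All three parts rely on the following approximation.

\begin{theorem}[Approximation by spherical integrals]\label{approx}
Suppose that $\max\{\beta,\gamma\}\le1+o(n^{-1/4})$. Then
\[
Z_n(\beta,\gamma)/\tilde S_n(\beta,\gamma)\topr1 .
\]
If also $\beta\ge1-O(n^{-1/4})$, then $Z_n(\beta,\gamma)/S_n(\beta,\gamma)\topr1$. Both statements remain true when the spherical integrals are restricted to $\{m^2\le q\}$, for any $q=q_n$ with
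\begin{equation}\label{qscale}
\max\{\beta-1,\gamma-1,n^{-3/10}\}\ll q\ll n^{-1/4}.
\end{equation}
\end{theorem}

Thus, near the line $\beta=1$ and the triple point, $\log Z_n$ is a function of the eigenvalues of $B_\gamma$ up to $o_P(1)$. Theorem \ref{approx} is proved in Appendix \ref{appA}.

\section{Proof techniques and related definitions}

Banerjee's proof is a second moment argument conditioned on signed cycle counts. For $\gamma=0$, Du and Huang \cite{DH} instead divide by $S_n$, which is the average of $Z_n$ over all rotations of $W$. We build on their idea. For $\gamma>0$ the law of $B_\gamma$ is not rotation invariant, so we average only over rotations that fix $\e$. This average retains the binomial law of $m$, which produces the correction $D$. We then show that the Curie--Weiss term does not spoil the second moment, even when $\gamma$ is critical. To evaluate the resulting integral, we compute the density of $m$ under the spherical Gibbs measure with $\gamma=0$.

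Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $W$, and let $\varrho$ be the semicircle law on $[-2,2]$. Put $G(z)=n^{-1}\Tr(z-W)^{-1}$ and $G_{sc}(z)=\int(z-t)^{-1}\varrho(dt)$. We use the following known results.

\begin{itemize}
\item[(K1)] \cite[Theorem 2.2]{EYY} W.h.p., $\sup_t|\#\{j:\lambda_j\le t\}-n\varrho((-\infty,t])|\le n^{1/100}$. Also, $n^{2/3}(\lambda_1-2)$, $n^{2/3}(\lambda_2-2)$ and $n^{2/3}(\lambda_n+2)$ are tight \cite{RRV}.
\item[(K2)] \cite[Theorem 1.1]{BMP} There are $y_0,C>0$ such that $\E|G(t+iy)-G_{sc}(t+iy)|\le C/(ny)$ whenever $1/n\le y\le y_0$ and $|t|\le2+y$.
\item[(K3)] \cite[Theorems 1.1 and 1.2]{JKOP} We have $(\log S_n(1,0)-\frac n4+\frac1{12}\log n)/\sqrt{\frac16\log n}\tod N(0,1)$. For fixed $b$ and $w$, \eqref{triple} holds with $S_n$ in place of $Z_n$.
\item[(K4)] \cite{DK1} If $\beta\to1$ and $n^{1/3}(1-\beta^2)\to\infty$, then $(\log Z_n(\beta,0)-\E\log Z_n(\beta,0))/\sqrt{\frac12\log(1/\eps)}\tod N(0,1)$. This is used only for \eqref{clt}.
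\end{itemize}

For $k>\beta$ put $z_k=k+\beta^2/k$, so that $z_k-2\beta=(k-\beta)^2/k$. The standard semicircle integrals are
\begin{equation}\label{sc}
\int\frac{\varrho(dt)}{z_k-\beta t}=\frac1k,\quad \int\frac{\varrho(dt)}{(z_k-\beta t)^2}=\frac1{k^2-\beta^2},\quad \int\log(z_k-\beta t)\varrho(dt)=\log k+\frac{\beta^2}{2k^2}.
\end{equation}
Throughout, $g_1,g_2,\dots$ are independent standard Gaussians. Let $\Sigma$ have the same eigenvectors as $W$, with eigenvalues $\varsigma_j$ determined by those of $W$. The eigenbasis is Haar distributed. Hence, given the eigenvalues,
\begin{equation}\label{haar}
\ip\e{\Sigma\e}\stackrel d=\frac{\sum_j\varsigma_jg_j^2}{\sum_jg_j^2},\quad\text{with mean }\frac{\Tr\Sigma}n\text{ and variance at most }\frac{2\Tr\Sigma^2}{n^2}.
\end{equation}

For a symmetric matrix $B$, write $\cS(B)=\int\exp\{\frac n2\ip\sigma{B\sigma}\}d\nu_n$. The identity below is a probabilistic form of the contour formula used in \cite{KTJ,BL16}.

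\begin{proposition}\label{gauss}
Suppose that $z-B$ is positive definite, and let $a_1\ge\dots\ge a_n$ be the eigenvalues of $(z-B)^{-1}/n$. Let $p$ be the density of $Y=\sum_ja_jg_j^2$. Let $\chi_n\sim\sqrt{n/4\pi}$ be the density of $n^{-1}\sum_jg_j^2$ at $1$. Then
\begin{equation}\label{rep}
\cS(B)=\frac{e^{n(z-1)/2}}{\det(z-B)^{1/2}}\,\frac{p(1)}{\chi_n}\le\frac{e^{n(z-1)/2}}{\det(z-B)^{1/2}}.
\end{equation}
If $\Delta:=1-\E Y\ge2\sqrt{\Var Y}$, then
\begin{equation}\label{dens}
\frac{e^{-2\Delta/a_1}}{6\Delta}\le p(1)\le\frac1{2a_2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $A=z-B$. Then $Y$ has the law of $|y|^2$ with $y\sim N(0,(nA)^{-1})$, and polar coordinates give the identity in \eqref{rep}. They also give $\int\ip\sigma{A\sigma}^{-n/2}d\nu_n=(\det A)^{-1/2}$. The inequality in \eqref{rep} follows from $e^{1-a}\le1/a$ for $a>0$.

The density of $a_1g_1^2+a_2g_2^2$ is at most $1/(2\sqrt{a_1a_2})$, which gives the upper bound in \eqref{dens}. For the lower bound, put $Y'=Y-a_1g_1^2$ and note that $a_1\le\Delta$. By Chebyshev's inequality, $1-Y'\in(0,3\Delta]$ with probability at least $3/4$. On that interval the density of $a_1g_1^2$ is at least $(6\pi)^{-1/2}\Delta^{-1}e^{-2\Delta/a_1}$. Now condition on $Y'$.
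\end{proof}

Let $\rho_n(t)$ be the density of one coordinate under $\nu_n$. It is proportional to $(1-t^2)^{(n-3)/2}$, and $\rho_n(0)\sim\sqrt{n/2\pi}$. Let $\Phi_\gamma(R)$ be the mean of $f_\gamma(\sigma)f_\gamma(\sigma')$ under $\nu_n\otimes\nu_n$ given the overlap $\ip\sigma{\sigma'}=R$. Put $\cA=e^{n\beta^2/4}$. The next proposition, proved in Appendix \ref{appB}, contains the estimates behind Theorem \ref{approx}.

\begin{proposition}\label{bounds}
Let $n^{-3/10}\le r\to0$ and $\beta,\gamma\le1+r$. For an absolute constant $C$, the following hold w.h.p.
\begin{itemize}
\item[(a)] $S_n(\beta,0)\ge\cA\, e^{-Cnr^3}$.
\item[(b)] $S_n(\beta,\gamma)\le\cA\exp\{Cnr^2(r+|1-\beta|)\}$.
\item[(c)] $\rho_n(R)\Phi_\gamma(R)\le\cA^2e^{-n|R|^3/10}$ for all $R$ with $400r\le|R|\le1/4$.
\end{itemize}
\end{proposition}

For $\gamma=0$, a cubic bound like (c), derived from the free energies at $\beta(1\pm R)$, appears in \cite{CLSX}.

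\section{Construction of a Gaussian measure and asymptotic distribution of the magnetization}

\subsection{Construction of the Gaussian measure}

We first need the resolvent just outside the spectrum, with no logarithmic loss in the scale.

\begin{lemma}\label{edge}
If $n^{-1/3}\ll\kappa\ll1$, then uniformly for $\tau\in[1/2,2]$,
\[
G(2+\tau\kappa^2)=1-\kappa\sqrt\tau+o_P(\kappa),\qquad -G'(2+\tau\kappa^2)=\frac{1+o_P(1)}{2\kappa\sqrt\tau}.
\]
\end{lemma}

\begin{proof}
Put $h_n(\tau)=(1-G(2+\tau\kappa^2))/\kappa$. We have $G_{sc}(2+\zeta)=1-\sqrt\zeta+O(|\zeta|)$. So (K2) gives $h_n(\tau)\topr\sqrt\tau$ for each nonzero $\tau$ in the sector $0\le\Re\tau\le\Im\tau$. By (K1), $(\lambda_1-2)/\kappa^2\topr0$. Every subsequence has a further subsequence along which these limits hold almost surely, for $\tau$ in a countable dense subset of the sector containing $i$.

For $\tau$ in a compact subset of $\{\Re\tau>0\}$ we then have, eventually, $|2+\tau\kappa^2-\lambda_j|\ge c|2+i\kappa^2-\lambda_j|$ for all $j$. Hence $h_n$ is analytic there, and
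\[
|h_n'(\tau)|\le\frac{C\kappa}n\sum_j|2+i\kappa^2-\lambda_j|^{-2}=C\,\Im h_n(i)=O(1).
\]
By Vitali's theorem, $h_n(\tau)\to\sqrt\tau$ locally uniformly on $\{\Re\tau>0\}$. The derivatives converge as well.
\end{proof}

For the rest of this section, $\beta$ is as in part (1) of Theorem \ref{main}. Thus $\eps=1-\beta^2$ and $n\eps^3\to\infty$. Let $z>\beta\lambda_1$ be the unique solution of $n^{-1}\Tr(z-\beta W)^{-1}=1$, and define
\[
\Sigma=(z-\beta W)^{-1},\qquad s=\ip\e{\Sigma\e},\qquad \xi_n=(1-1/s)/\eta .
\]
If $y\sim N(0,\Sigma/n)$, then the law of $y$ given $|y|=1$ is the Gibbs measure $f_0\,d\nu_n/S_n(\beta,0)$.

\begin{proposition}\label{sigma}
We have
\begin{equation}\label{good}
\eps^2\|\Sigma\|=O_P(1),\qquad \frac\eps n\Tr\Sigma^2\topr1,\qquad \eps\ip\e{\Sigma^2\e}\topr1,\qquad \xi_n=O_P(1).
\end{equation}
The law of $\xi_n$ given the eigenvalues converges in probability to $N(0,2\beta_\infty^2)$.
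\end{proposition}

\begin{proof}
If $\beta_\infty<1$, then (K1) and \eqref{sc} give $z\topr1+\beta_\infty^2>2\beta_\infty$ and the first two claims. If $\beta_\infty=1$, apply Lemma \ref{edge} with $\kappa=1-\beta\sim\eps/2$. The equation $G(z/\beta)=\beta$ gives $z/\beta=2+(1+o_P(1))\kappa^2$, and the first two claims follow again. By \eqref{haar}, the conditional variance of $\eps\ip\e{\Sigma^2\e}$ is at most $2\eps^2n^{-2}\|\Sigma\|^2\Tr\Sigma^2=O_P(1/(n\eps^3))$. This proves the third claim.

Since $\sum_j(\varsigma_j-1)=0$, \eqref{haar} also gives
\[
\frac{s-1}\eta\stackrel d=\frac n{\sum_jg_j^2}\,\sum_j\frac{\varsigma_j-1}{n\eta}(g_j^2-1).
\]
The coefficients in the last sum are uniformly $O_P((n\eps^3)^{-1/2})$. Their squares add up to $\eps(n^{-1}\Tr\Sigma^2-1)\topr\beta_\infty^2$. Lindeberg's theorem gives the stated limit for $(s-1)/\eta$. In particular $s\topr1$, so $\xi_n$ has the same limit.
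\end{proof}

\subsection{Asymptotic distribution of the magnetization}

Put $x=m\sqrt{n\eta}$, so that $m^2/\eta=\eps x^2$ and $nm^4=\eps x^4$. Write the density of $m$ under $f_0\,d\nu_n/S_n(\beta,0)$ as
\begin{equation}\label{defQ}
\sqrt{\frac n{2\pi s}}\;e^{-nm^2/(2s)}\,Q_n(x).
\end{equation}

\begin{proposition}\label{magn}
Consider a deterministic sequence of matrices for which the bounds and limits in \eqref{good} hold in the ordinary sense. Then $Q_n(x)\to e^{-x^4/4}$ locally uniformly. For each $K>0$ and all large $n$,
\begin{align}
Q_n(x)&\le C_Ke^{-Kx^2}&&\text{for all }x,\label{tail1}\\
Q_n(x)&\le C_Ke^{-Kx^2-\eps x^4/5}&&\text{if }\eps\ge n^{-1/4}\text{ and }m^2\le n^{-2/7}.\label{tail2}
\end{align}
\end{proposition}

\begin{proof}
Let $p$ be the density of $|y|^2$, and let $p(\cdot\,|\,m)$ be its density given $\ip y\e=m$. By Bayes' formula, $Q_n(x)=p(1|m)/p(1)$. Given $\ip y\e=m$, the vector $y$ is $N(mv,\Sigma'/n)$, where
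\[
v=\Sigma\e/s,\qquad \Sigma'=\Sigma-\Sigma\e\e^\T\Sigma/s .
\]
Let $\alpha_1\ge\dots\ge\alpha_n\ge0$ be the eigenvalues of $\Sigma'/(n\eta)$, and let $v_j$ be the coordinates of $v$ in the corresponding eigenbasis. Interlacing gives $0\le\Tr\Sigma^l-\Tr(\Sigma')^l\le\|\Sigma\|^l$ for $l=1,2$. So \eqref{good} implies
\begin{equation}\label{alphas}
\alpha_1=O((n\eps^3)^{-1/2}),\qquad \eta^{-1}-\sum_j\alpha_j\to0,\qquad \sum_j\alpha_j^2\to1,\qquad \eps|v|^2\to1 .
\end{equation}
For any $\theta\ge0$, Laplace inversion along $\omega=\theta+iu$ gives
\begin{equation}\label{inv}
\eta\,p(1|m)=\frac1{2\pi}\int_{\mathbb R}e^{\omega/\eta}\prod_j(1+2\alpha_j\omega)^{-1/2}\exp\Big\{-\eps x^2\sum_j\frac{v_j^2\,\omega}{1+2\alpha_j\omega}\Big\}du .
\end{equation}
When $2\alpha_1\theta\le1$, we have
\[
|1+2\alpha_j\omega|^2\ge(1+2\alpha_j\theta)^2(1+\alpha_j^2u^2),\qquad \Re\frac\omega{1+2\alpha_j\omega}\ge\frac\theta{1+2\alpha_1\theta}.
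\]
By \eqref{alphas}, the third elementary symmetric function of the $\alpha_j^2$ tends to $1/6$. Hence $\prod_j(1+\alpha_j^2u^2)\ge1+u^6/7$ for large $n$. We also use $-\frac12\log(1+2a)\le-a+a^2$ for $a\ge0$, and $\theta\le1+\theta^2$. Provided $\alpha_1\theta\to0$, these inequalities bound the modulus of the integrand in \eqref{inv} by
\begin{equation}\label{dom}
C(1+u^6/7)^{-1/4}\exp\{(1+o(1))\theta^2-(1-o(1))\theta x^2\}.
\end{equation}

Take $\theta=0$. By \eqref{alphas} and dominated convergence, locally uniformly in $x$,
\[
\eta\,p(1|m)\to\frac1{2\pi}\int e^{-u^2-iux^2}du=\frac{e^{-x^4/4}}{\sqrt{4\pi}}.
\]
The same computation with $\Sigma$ in place of $\Sigma'$ and $x=0$ gives $\eta\,p(1)\to(4\pi)^{-1/2}$. This proves the convergence of $Q_n$.

Taking $\theta=2K$ in \eqref{dom} proves \eqref{tail1}. For \eqref{tail2}, take $\theta=\eps x^2/2$. Then $\alpha_1\theta=O(m^2/\eps)\to0$ uniformly, and $\theta^2\le\eps x^4/4$. So \eqref{dom} gives $Q_n(x)\le Ce^{-0.24\,\eps x^4}$. The geometric mean of this bound and \eqref{tail1} for $6K$, with weights $5/6$ and $1/6$, is \eqref{tail2}.
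\end{proof}

\section{Proof of Theorem \ref{main}}

It is enough to prove each assertion along a further subsequence of any given subsequence. We use this to separate cases.

\paragraph{Proof of part (1).}
Put $\vartheta=1$ if $\eps\ge n^{-1/4}$, and $\vartheta=0$ otherwise. Since $\eta\le n^{-1/3}$, Theorem \ref{approx} applies with $q=n^{-2/7}$. Together with \eqref{defQ} it gives
\begin{equation}\label{ZQ}
\frac{Z_n(\beta,\gamma)}{S_n(\beta,0)}=\frac{1+o_P(1)}{\sqrt{2\pi\eta}}\int e^{A_nx^2/2}\hat Q_n(x)\,dx ,
\end{equation}
where
\[
A_n=\frac{\gamma-1}\eta+\xi_n,\qquad \hat Q_n(x)=Q_n(x)\,e^{\vartheta nD(m)}\,\mathbb I_{m^2\le q}.
\]
We claim that the ratio of the integrals in \eqref{ZQ} and \eqref{quartic} tends to one in probability. By Proposition \ref{sigma}, it suffices to check this along deterministic sequences as in Proposition \ref{magn}.

On $\{m^2\le q\}$ we have $nD(m)=(1/6+o(1))\eps x^4$. This set is $\{x^2\le n\eta q\}$, and $n\eta q\to\infty$. Also $(1-\vartheta)\eps\to0$ and $\frac14-\frac\eps6=\frac{1+2\beta^2}{12}$. So Proposition \ref{magn} gives, for every $K$ and all large $n$,
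\[
\hat Q_n(x)\le C_Ke^{-Kx^2},\qquad\text{and}\qquad \hat Q_n(x)\to\exp\Big\{-\frac{1+2\beta_\infty^2}{12}x^4\Big\}\ \text{locally uniformly}.
\]
The sequence $A_n$ is bounded above. If it has a finite limit, the claim follows by dominated convergence. If $A_n\to-\infty$, both integrals are asymptotic to $\sqrt{2\pi/|A_n|}$. This proves the claim.

For $\gamma=0$ we have $A_n=-(1+o_P(1))/\eta$, so \eqref{ZQ} gives $Z_n(\beta,0)/S_n(\beta,0)\topr1$. Now \eqref{quartic} follows. The assertions on $\xi_n$ come from Proposition \ref{sigma}, since $S_n(\beta,0)$ depends only on the eigenvalues of $W$.

\paragraph{Proof of part (2).}
Suppose first that $n\eps^3\to\infty$. Since $\xi_n$ is tight and $(\gamma-1)/\eta$ is bounded above, the logarithm of the integral in \eqref{quartic} is $-\frac12\log\max\{(1-\gamma)/\eta,1\}+O_P(1)$. This is \eqref{shift}, and (K4) gives \eqref{clt} with the mean as centering.

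Now suppose that $n\eps^3=O(1)$, so $\beta=1+O(n^{-1/3})$ and $\eta\asymp n^{-1/3}$. By Theorem \ref{approx} we may work with $S_n$. Let $L\to\infty$ with $L\le\log n$, and this time put
\[
\kappa=Ln^{-1/3},\qquad z=\beta(2+\kappa^2),\qquad \Sigma=(z-\beta W)^{-1},\qquad s=\ip\e{\Sigma\e}.
\]
By Lemma \ref{edge} and \eqref{haar}, both $n^{-1}\Tr\Sigma$ and $s$ equal $1-(1+o_P(1))\kappa$. Likewise, both $n^{-1}\Tr\Sigma^2$ and $\ip\e{\Sigma^2\e}$ are $O_P(1/\kappa)$. Since $\gamma\le1+o(\kappa)$, w.h.p.
\begin{equation}\label{detratio}
\frac{\det(z-B_\gamma)}{\det(z-B_0)}=1-\gamma s\asymp\max\{1-\gamma,\kappa\}.
\end{equation}
In particular $z-B_\gamma$ is positive definite, and its inverse is $\Sigma+\gamma\Sigma\e\e^\T\Sigma/(1-\gamma s)$. The rank one term has trace $O_P(\kappa^{-2})=o_P(n\kappa)$. Therefore
\begin{equation}\label{traces}
n^{-1}\Tr(z-B_\gamma)^{-1}=1-(1+o_P(1))\kappa,\qquad n^{-1}\Tr(z-B_\gamma)^{-2}=O_P(1/\kappa).
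\end{equation}
In Proposition \ref{gauss} with $B=B_\gamma$, we thus have $\Delta=(1+o_P(1))\kappa$ and $\Var Y=o_P(\kappa^2)$. By (K1) and $B_\gamma\ge\beta W$, also $a_1\ge a_2\ge1/(3n\kappa^2)$ w.h.p. So \eqref{dens} gives
\begin{equation}\label{p1}
\log p(1)=\tfrac13\log n+O_P(L^3).
\end{equation}
Apply \eqref{rep} and \eqref{p1} to the pairs $(\beta,\gamma)$, $(\beta,0)$ and $(1,0)$. With \eqref{detratio}, we get
\begin{align*}
\log\frac{S_n(\beta,\gamma)}{S_n(\beta,0)}&=-\tfrac12\log\max\{1-\gamma,\eta\}+O_P(L^3),\\
\log\frac{S_n(\beta,0)}{S_n(1,0)}&=\frac n2\big[(\beta-1)(2+\kappa^2)-\log\beta\big]+O_P(L^3)=\frac n4(\beta^2-1)+O_P(L^3).
\end{align*}
The left sides and the final main terms do not involve $L$, and $L$ may diverge arbitrarily slowly. So both final errors are $O_P(1)$. The first line is \eqref{shift}. The second line and (K3) give \eqref{clt} with the centering $n\beta^2/4-\frac1{12}\log n$.

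In either case, the result for $\gamma=0$ shows that the centering used differs from a median of $\log Z_n(\beta,0)$ by $o(\sqrt{\log(1/\eps)})$. This proves \eqref{clt} for arbitrary sequences.

\paragraph{Proof of part (3).}
Theorem \ref{approx} gives $\log Z_n=\log S_n+o_P(1)$, so \eqref{triple} follows from (K3).

For \eqref{pureBV}, let $M=W+(1-wn^{-1/3})\e\e^\T$, with eigenvalues $\mu_1\ge\dots\ge\mu_n$. Then $B_\gamma=\beta M$. Put
\[
T=n^{1/3}(\beta-1),\quad L=\log T,\quad \kappa=Ln^{-1/3},\quad t_0=2+\kappa^2,\quad t_1=\mu_1+n^{-2/3}/L .
\]
The estimates \eqref{traces} and \eqref{p1} apply to $M$ at the point $t_0$. Since $n^{2/3}(\mu_1-2)$ is tight, w.h.p. $0<t_0-t_1\le2\kappa^2$ and $(t_0-\mu_j)/(t-\mu_j)\le2L^3$ for all $j$ and all $t\in[t_1,t_0]$. Hence, uniformly for such $t$,
\[
n^{-1}\Tr(t-M)^{-2}=O_P(L^6/\kappa),\qquad n^{-1}\Tr(t-M)^{-1}=1+O_P(L^6\kappa).
\]
The second estimate follows by integrating the first. Integrating once more gives
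\[
\log\det(t_0-M)-\log\det(t_1-M)=n(t_0-t_1)+O_P(L^9).
\]
Apply Proposition \ref{gauss} to $\beta M$ with $z=\beta t_1$. Here $\Delta=(1+o_P(1))Tn^{-1/3}$ and $\Var Y=o_P(\Delta^2)$. Moreover $a_1=Ln^{-1/3}/\beta$, and $a_2\ge1/(3n\kappa^2)$ w.h.p. So $\log p(1)=\frac13\log n+o_P(T)$. Subtracting the two instances of \eqref{rep}, we obtain
\begin{align*}
\log\cS(\beta M)-\log\cS(M)&=\frac n2\big[(\beta-1)t_1-\log\beta\big]+o_P(T)\\
&=n\big(F(\beta)-\tfrac14\big)+\frac T2\,n^{2/3}(\mu_1-2)+o_P(T).
\end{align*}
By (K3) with $b=0$, $\log\cS(M)=\frac n4+\frac1{12}\log n+O_P(\sqrt{\log n})$. Since $T\gg\sqrt{\log n}$, we conclude that $2X_n/T=n^{2/3}(\mu_1-2)+o_P(1)$. This proves \eqref{pureBV}.\hfill$\square$

\appendix

\section{Proof of Theorem \ref{approx}}\label{appA}

Fix $q$ as in \eqref{qscale}. Write $f,Z,S,\tilde S$ for the quantities at $(\beta,\gamma)$. W.h.p. $\|B_\gamma\|\le4$, and we assume this in all bounds for fixed $W$. Proposition \ref{bounds}(a), with $r$ equal to the maximum in \eqref{qscale}, gives w.h.p.
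\begin{equation}\label{low}
\tilde S\ge S\ge S_n(\beta,0)\ge\cA\, e^{-o(nq^3)}.
\end{equation}

Let $P_n(m)$ be the mass function of $m$ under $\Psi_n$. It is supported on a lattice of spacing $2/n$, and we let $\mathcal M$ be the set of lattice points with $m^2\le q$. Put
\[
I(m)=\frac{1+m}2\log(1+m)+\frac{1-m}2\log(1-m)=\sum_{k\ge1}\frac{m^{2k}}{2k(2k-1)}\ge\frac{m^2}2+\frac{m^4}{12}.
\]
Comparing power series shows that $-\frac12\log(1-m^2)-I(m)-D(m)$ is nonnegative, and is $O(m^8)$ near zero. Since $nq^4\to0$, Chernoff's bound and Stirling's formula give
\begin{gather}
P_n(m)\le e^{-nI(m)},\qquad \rho_n(m)e^{nD(m)}\le C\sqrt n\,e^{-nI(m)},\label{ent}\\
P_n(m)=(1+o(1))\,\tfrac2n\,\rho_n(m)e^{nD(m)}\quad\text{uniformly on }\mathcal M.\label{stir}
\end{gather}
Let $g(m)$ be the mean of $f$ under $\nu_n$ given $m(\sigma)=m$. Define
\[
Z^*=\int_{m^2\le q}f\,d\Psi_n,\qquad \bar Z=\sum_{m\in\mathcal M}P_n(m)g(m).
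\]

\paragraph{Step 1 (Truncation).}
We have $\E f(\sigma)=\cA e^{n\gamma m^2/2}$. For $m^2\ge q/2$, \eqref{qscale} gives $\gamma m^2/2-I(m)\le-cq^2$. By \eqref{ent}, Markov's inequality and \eqref{low},
\begin{equation}\label{trunc}
Z-Z^*=o_P(S),\qquad \int_{m^2\ge q/2}fe^{nD(m)}d\nu_n=o_P(S).
\end{equation}
In particular, restricting $S$ or $\tilde S$ to $\{m^2\le q\}$ changes it by a factor $1+o_P(1)$.

\paragraph{Step 2 ($\bar Z/\tilde S\topr1$).}
Write $\sigma=m\e+\sqrt{1-m^2}\,y$, with $y$ uniform on the unit sphere of $\e^\perp$. By the symmetry $y\mapsto-y$,
\[
g(m)=e^{\frac n2m^2\ip\e{B_\gamma\e}}\,\E_y\Big[\cosh\big(nm\sqrt{1-m^2}\,\ip{B_\gamma\e}y\big)\,e^{\frac n2(1-m^2)\ip y{B_\gamma y}}\Big].
\]
The hyperbolic cosine is nondecreasing in $m\in[0,1/2]$. So the even function $h=\rho_ne^{nD}g$ satisfies
\begin{equation}\label{mono}
h(m)\le e^{Cn(m'^2-m^2)}h(m')\qquad\text{for }0\le m\le m'\le1/2 .
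\end{equation}
We have $\tilde S=\int h$, and $\bar Z=(1+o(1))\frac2n\sum_{\mathcal M}h(m)$ by \eqref{stir}. For $m\in\mathcal M$, \eqref{mono} gives
\[
\tfrac2nh(m)\le(1+o(1))\int_m^{m+2/n}h\quad(m\ge0),\qquad \tfrac2nh(m)\ge(1-o(1))\int_{m-2/n}^mh\quad(m\ge2/n).
\]
Summing the first inequality and using symmetry gives $\bar Z\le(1+o(1))\tilde S$. The intervals in the second inequality cover $[1/n,\sqrt{q/2}]$. The integral over $m^2\ge q/2$ is negligible by \eqref{trunc}. Finally, \eqref{mono} gives $\int_0^{1/n}h\le Cn^{-1/2}\int_{1/\sqrt n}^{2/\sqrt n}h=o(\tilde S)$. Hence $\bar Z\ge(1-o_P(1))\tilde S$.

\paragraph{Step 3 ($Z^*/\bar Z\topr1$).}
Let $O$ be Haar distributed on the orthogonal matrices fixing $\e$, independent of $W$. Replacing $W$ by $O^\T WO$ preserves its law and leaves $\bar Z$ unchanged. It turns $Z^*$ into $Z_O^*=\int_{m^2\le q}f(O\sigma)\,d\Psi_n$, and $\E_OZ_O^*=\bar Z$. By Chebyshev's inequality given $W$, it suffices to prove
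\begin{equation}\label{second}
\E_O(Z_O^*)^2\le(1+o_P(1))\bar Z^2 .
\end{equation}

Decompose two configurations $\sigma,\sigma'$ as in Step 2, and put $t=\ip y{y'}$. Their overlap is
\[
R=mm'+t\sqrt{(1-m^2)(1-m'^2)},
\]
so $|R-t|\le4q$ when $m^2,m'^2\le2q$. The average $\Phi_{m,m'}(t)=\E_O[f(O\sigma)f(O\sigma')]$ depends only on $m,m',t$, and
\begin{equation}\label{fact}
\int\Phi_{m,m'}(t)\rho_{n-1}(t)\,dt=g(m)g(m').
\end{equation}
Under $\Psi_n\otimes\Psi_n$ and given $m,m'$, the variable $t$ lies on a lattice of spacing $\ell=4/\big(n\sqrt{(1-m^2)(1-m'^2)}\big)$. Call its mass function $P_{m,m'}$. Then
\begin{equation}\label{expand}
\E_O(Z_O^*)^2=\sum_{m,m'\in\mathcal M}P_n(m)P_n(m')\sum_tP_{m,m'}(t)\,\Phi_{m,m'}(t).
\end{equation}

We first compare $P_{m,m'}$ with $\rho_{n-1}$. For $a=\pm1$ put $\pi_a=(1+am)/2$ and $\phi_a=(a-m)/\sqrt{1-m^2}$, and define $\pi'_a,\phi'_a$ from $m'$ in the same way. The fraction of sites at which $(\sigma,\sigma')$ has signs $(a,b)$ is $\pi_{ab}=\pi_a\pi'_b(1+t\phi_a\phi'_b)$. For $|t|\le1/4$, Stirling's formula gives
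\[
P_{m,m'}(t)=\frac{\prod_a(n\pi_a)!\prod_b(n\pi_b')!}{n!\prod_{a,b}(n\pi_{ab})!}=\frac{4e^{o(1)+O(|t|)}}{\sqrt{2\pi n}}\exp\Big\{-n\sum_{a,b}\pi_{ab}\log(1+t\phi_a\phi'_b)\Big\}.
\]
Under the weights $\pi_a$, the first three moments of $\phi_a$ are $0$, $1$ and $O(|m|)$. So the last sum is $t^2/2+O(q|t|^3+t^4)$. Use $q|t|^3\le q^4+t^4$, $nq^4\to0$ and $|t|\le n^{-1/3}+nt^4$. We obtain an absolute constant $C_1$ such that, uniformly for $m,m'\in\mathcal M$,
\begin{equation}\label{llt}
P_{m,m'}(t)\le(1+o(1))\,\ell\,\rho_{n-1}(t')\,e^{C_1nt'^4}\qquad\text{if }|t|\le1/4,\ |t'-t|\le\ell/2 .
\end{equation}

Next write $y,y'=\sqrt{(1+t)/2}\,v\pm\sqrt{(1-t)/2}\,v'$, with $v,v'$ orthonormal in $\e^\perp$. For fixed $O,v,v'$, the function $t\mapsto\log[f(O\sigma)f(O\sigma')]$ has second derivative $O(n)$ on $[-1/2,1/2]$. Jensen's inequality on $[t-\ell/2,t+\ell/2]$, followed by averaging over $O$, gives
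\begin{equation}\label{jensen}
\Phi_{m,m'}(t)\le\frac{e^{C/n}}\ell\int_{t-\ell/2}^{t+\ell/2}\Phi_{m,m'}(t')\,dt'\qquad\text{for }|t|\le1/4 .
\end{equation}
Fix $c_0\in(0,1/16]$ with $64C_1c_0\le1/20$. By \eqref{llt} and \eqref{jensen}, the terms of \eqref{expand} with $|t|\le c_0$ add up to at most
\begin{equation}\label{cont}
(1+o(1))\sum_{m,m'\in\mathcal M}P_n(m)P_n(m')\int_{|t|\le2c_0}\Phi_{m,m'}(t)\rho_{n-1}(t)e^{C_1nt^4}dt .
\end{equation}

\emph{Small overlaps.} For $|t|\le1600q$ we have $e^{C_1nt^4}=1+o(1)$. By \eqref{fact}, this range contributes at most $(1+o(1))\bar Z^2$ to \eqref{cont}.

\emph{Intermediate overlaps.} The function $\log\Phi_{m,m'}(t)$ is $Cn$-Lipschitz in $m,m'\in[-1/2,1/2]$. By \eqref{stir}, we may therefore replace the sums in \eqref{cont} by integrals at the cost of a constant factor. Under $\nu_n\otimes\nu_n$, the variables $m,m',t$ are independent with densities $\rho_n,\rho_n,\rho_{n-1}$. So the rest of \eqref{cont} is at most
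\[
C\iint f(\sigma)f(\sigma')\,e^{nD(m)+nD(m')+C_1nt^4}\,\mathbb I_{m^2,m'^2\le2q}\,\mathbb I_{1600q\le|t|\le2c_0}\,d\nu_n\,d\nu_n .
\]
On this domain $D(m)\le qm^2/2$, so $fe^{nD}\le f_{1+2q}$. Also $|t|/2\le|R|\le2|t|$. Hence $800q\le|R|\le4c_0\le1/4$ and $C_1t^4\le16C_1R^4\le|R|^3/20$. Apply Proposition \ref{bounds}(c) with $r=2q$ and coupling $1+2q$. W.h.p. the last display is at most
\[
C\int_{800q\le|R|\le1/4}\rho_n(R)\Phi_{1+2q}(R)\,e^{n|R|^3/20}dR\le C\cA^2e^{-nq^3}.
\]
This is $o_P(\bar Z^2)$ by \eqref{low} and Step 2.

\emph{Large overlaps.} In the terms of \eqref{expand} with $|t|>c_0$, we have $|R|\ge c_0/2$. Averaging over $W$ gives
\[
\E[f(\sigma)f(\sigma')]=\cA^2\exp\{n\beta^2R^2/2+n\gamma(m^2+m'^2)/2\}.
\]
Under $\Psi_n\otimes\Psi_n$, the overlap has mass function $P_n$. So the expected sum of these terms is at most
\[
\cA^2\sum_{|R|\ge c_0/2}\exp\{n(\beta^2R^2/2+2q-I(R))\}\le\cA^2e^{-cn}.
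\]
By Markov's inequality their sum is $o_P(\bar Z^2)$. This proves \eqref{second}. Steps 1--3 together give $Z/\tilde S\topr1$.

\paragraph{Step 4 (Removing the correction).}
Suppose that $|1-\beta|=O(n^{-1/4})$. By Proposition \ref{bounds}(b) with $r=4q$, there is a constant $C_2$ such that w.h.p.
\[
S_n(\beta,1+4q)\le\cA\exp\{C_2nq^2(q+|1-\beta|)\}.
\]
Put $q_0=(C_2+1)q(q+|1-\beta|)$. Then $nq_0^2\to0$, so $e^{nD(m)}=1+o(1)$ for $m^2\le q_0$. For $q_0\le m^2\le q$, we have $fe^{nD}\le f_{1+2q}\le e^{-nqq_0}f_{1+4q}$. W.h.p. this range contributes at most $\cA e^{-nq^3}$ to $\tilde S$, which is $o_P(S)$ by \eqref{low}. Together with \eqref{trunc}, this gives $\tilde S/S\topr1$.\hfill$\square$

\section{Proof of Proposition \ref{bounds}}\label{appB}

Let $B'$ be $B_0$, $B_\gamma$, or the compression of $B_\gamma$ to a hyperplane. By interlacing, the eigenvalue counting functions of $B'$ and $\beta W$ differ by at most $2$. Let $\varphi$ be smooth and monotone on an interval containing $[-2\beta,2\beta]$ and the spectrum of $B'$. On the event in (K1), integration by parts gives
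\begin{equation}\label{lin}
\Big|\Tr\varphi(B')-n\int\varphi(\beta t)\varrho(dt)\Big|\le Cn^{1/100}\sup|\varphi| ,
\end{equation}
simultaneously for all such $B'$ and $\varphi$. Note that $n^{1/100}\log n=o(nr^3)$.

\paragraph{The top of the spectrum.}
Put $k_0=1+2r$, $k_1=1+3r$ and $\Sigma=(z_{k_0}-\beta W)^{-1}$. Since $z_{k_0}-2\beta\ge r^2/2\gg n^{-2/3}$, w.h.p. $\Sigma$ is positive definite with $\|\Sigma\|\le4r^{-2}$. By \eqref{lin} and \eqref{sc},
\begin{equation}\label{tr2}
n^{-1}\Tr\Sigma=1/k_0+o(r),\qquad n^{-1}\Tr\Sigma^2\le2/r .
\end{equation}
By \eqref{haar}, $\ip\e{\Sigma\e}=1/k_0+o_P(r)$. So w.h.p. $\gamma\ip\e{\Sigma\e}<1$, which means that $z_{k_0}-B_\gamma$ is positive definite. For $k\in[k_1,2]$, the point $z_k$ then lies at least $cr^2$ above the spectrum of $B_\gamma$.

\paragraph{A bound for one replica.}
Let $\theta\in[1/2,2]$ and $k\in[k_1,2]$. Apply the inequality in \eqref{rep} to $\theta B_\gamma$ with $z=\theta z_k$, and evaluate the determinant by \eqref{lin} and \eqref{sc}. Uniformly in $\theta$ and $k$,
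\begin{equation}\label{one}
\frac1n\log\cS(\theta B_\gamma)\le\frac12\Big[\theta z_k-1-\log(\theta k)-\frac{\beta^2}{2k^2}\Big]+o(r^3)=\frac{\theta^2\beta^2}4+\psi_k(\theta k-1)+o(r^3),
\end{equation}
where
\[
\psi_k(u)=\frac{u-\log(1+u)}2-\frac{\beta^2u^2}{4k^2}.
\]
The same bound holds for the mean of $\exp\{\frac{n\theta}2\ip v{B_\gamma v}\}$ over the unit sphere of any hyperplane, uniformly in the hyperplane. Indeed, replacing $n$ by $n-1$ in the exponent costs a bounded factor, and \eqref{rep} then applies in dimension $n-1$. For $0\le u\le1/3$ and $k>\beta$, Taylor's formula gives
\begin{equation}\label{psi}
-\frac{u^3}6\le\psi_k(u)\le\frac{u^2}4\Big(1-\frac{\beta^2}{k^2}\Big)-\frac{u^3}8 .
\end{equation}

\paragraph{Proof of (a).}
First let $\beta=1+r$, and apply Proposition \ref{gauss} to $\beta W$ with $z=z_{k_0}$. By \eqref{tr2} and (K1), w.h.p. $\Delta=(2+o(1))r$, $\Var Y=o(r^2)$ and $1/a_1\le2nr^2$. So \eqref{dens} gives $p(1)\ge e^{-Cnr^3}$. Evaluating the identity in \eqref{rep} as in \eqref{one}, and using \eqref{psi}, we get
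\[
n^{-1}\log S_n(\beta,0)\ge\beta^2/4+\psi_{k_0}(2r)-Cr^3\ge\beta^2/4-C'r^3 .
\]
For smaller $\beta$, let $W'$ be an independent copy of $W$ and put $\beta'=\sqrt{(1+r)^2-\beta^2}$. Then $\beta W+\beta'W'$ has the law of $(1+r)W$, and
\[
\E_{W'}\cS(\beta W+\beta'W')=e^{n\beta'^2/4}\cS(\beta W).
\]
By Markov's inequality, w.h.p. $\cS(\beta W)\ge n^{-1}e^{-n\beta'^2/4}\cS(\beta W+\beta'W')$. The case already proved now gives (a).

\paragraph{Proof of (b).}
Take $\theta=1$ and $k=k_1$ in \eqref{one}, and use \eqref{psi} with $u=3r$.

\paragraph{Proof of (c).}
Since $f_\gamma$ is even, we may assume that $R>0$. Write $\sigma,\sigma'=\sqrt{(1+R)/2}\,v\pm\sqrt{(1-R)/2}\,v'$, where $(v,v')$ is a uniform orthonormal pair. Then
\[
\Phi_\gamma(R)=\E_{v,v'}\exp\Big\{\frac n2(1+R)\ip v{B_\gamma v}+\frac n2(1-R)\ip{v'}{B_\gamma v'}\Big\}.
\]
Integrate first over $v'\in v^\perp$, using the hyperplane form of \eqref{one} with $\theta=1-R$ and $k=1/(1-R)$. The $\psi$ term vanishes for this choice. Then integrate over $v$, using \eqref{one} with $\theta=1+R$ and $k=k_1$. Here $u=\theta k_1-1$ lies in $[R,1.01R]$. Since $\rho_n(R)\le C\sqrt n\,e^{-nR^2/2}$, \eqref{psi} gives
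\begin{align*}
\frac1n\log\big(\rho_n(R)\Phi_\gamma(R)\big)&\le-\frac{R^2}2+\frac{\beta^2(1+R^2)}2+\frac{R^2}2\Big(1-\frac{\beta^2}{k_1^2}\Big)-\frac{R^3}8+o(r^3)\\
&\le\frac{\beta^2}2+4rR^2-\frac{R^3}8+o(r^3).
\end{align*}
For $R\ge400r$ and large $n$, this is at most $\beta^2/2-R^3/10$.\hfill$\square$

\end{document}
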